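\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Int}{int}

\title{Sharp bounds for generic measures of translation surface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimal straight line flow on a translation surface of genus $g$ with $s$ zeroes has at most $g$ two-sided generic measures and at most $\max(g,g+s-2)$ forward generic measures. The first bound is attained in every stratum, and the second whenever $s\le2$ or $g\ge 3s+1$. In particular, a forward generic measure need not be two-sided generic.
\end{abstract}

\maketitle

\section{Introduction and Statement of Theorems}

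A translation surface $(X,\omega)$ is a closed Riemann surface with a nonzero holomorphic $1$-form. Away from the zeroes, integrating $\omega$ gives charts that differ by translations, and hence a flat metric. A zero of order $\alpha$ is a cone point of angle $2\pi(\alpha+1)$. We always write $g\geq 2$ for the genus and $s$ for the number of zeroes, so that $1\le s\le 2g-2$.

Each direction determines a unit speed straight line flow $\phi^t$, whose orbits stop when they reach a zero. The flow is \emph{minimal} if every infinite half-orbit is dense. This allows saddle connections in the direction of the flow. A minimal flow can have several invariant probability measures, but Katok \cite{Ka} showed that the topology limits the ergodic ones.

\begin{thm}[Katok]
A minimal straight line flow in genus $g$ has no more than $g$ ergodic probability measures.
\end{thm}

We are concerned with a larger class of measures, those along which at least one orbit equidistributes.

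\begin{defin}
A point $p$ is \emph{forward generic} for a probability measure $\mu$ if its forward orbit is infinite and
$$\lim_{T\to\infty}\frac1T\int_0^T f(\phi^tp)\,dt=\int_X f\,d\mu$$
for every continuous $f$. It is \emph{$2$-sided generic} for $\mu$ if this holds for both $\phi^t$ and $\phi^{-t}$. A measure is called forward generic, or $2$-sided generic, when it has a point of that kind.
\end{defin}

Ergodic measures are $2$-sided generic by Birkhoff's theorem. The converse fails for these flows \cite{CM}. Masur \cite[Theorem 1.4]{M} proved that there are at most $g+s-1$ measures that are $2$-sided generic, and left open whether this is sharp. Our main result is that Katok's bound holds for them.

\begin{thm}\label{thm:main}
A minimal straight line flow on a translation surface of genus $g$ has at most $g$ measures that are $2$-sided generic. If it has exactly $g$, then it has no other forward generic measure.
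\end{thm}

This is optimal in every component of every stratum, since each contains a minimal flow with $g$ ergodic measures \cite{F}. The second assertion extends \cite[Theorem 1.5]{M}, which assumes that $s\le2$ and that the $g$ measures are ergodic.

For forward generic measures the previous general bound was $2g+s-3$, due to Cyr and Kra \cite{CK}. We lower it as follows.

\begin{thm}\label{thm:forward}
A minimal straight line flow on a translation surface of genus $g$ with $s$ zeroes has at most $\max(g,\,g+s-2)$ forward generic measures.
\end{thm}

For $s\le 2$ this is again Katok's bound. For larger $s$ the dependence on the zeroes cannot be removed.

\begin{thm}\label{thm:example}
Let $s\ge3$ and $g\ge 3s+1$. There is a minimal straight line flow, on a translation surface of genus $g$ with $s$ zeroes, that has exactly $g+s-2$ forward generic measures. At least $s-1$ of them are not $2$-sided generic.
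\end{thm}

This answers in the negative Masur's question \cite{M} of whether forward generic implies $2$-sided generic. We do not determine the largest number of forward generic measures when $s\ge 3$ and $g\le 3s$.

\subsection{Connections to Interval Exchange Transformations}

A minimal exchange of $d$ intervals is a first return map of a minimal flow, either on a torus or on a surface with $2g+s-1\le d$. Conversely, a minimal flow has a transversal whose return map exchanges at most $2g+s-1$ intervals. Return times are piecewise constant, so a point whose orbit avoids the discontinuities is generic for the map exactly when it is generic for the flow.

By Theorem~\ref{thm:main}, at most $\lfloor d/2\rfloor$ measures have a $2$-sided generic point of this kind. By Theorem~\ref{thm:forward} and the inequality $s\le 2g-2$, there are at most
$$\max\Big(\frac d2,\ \frac{3d-7}{4}\Big)$$
forward generic measures. Taking $s=4$ and $g=13$ in Theorem~\ref{thm:example} gives a minimal exchange of at most $29$ intervals with $15$ forward generic measures. So the bound $\lfloor d/2\rfloor$ is false for forward generic measures.

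\subsection{History}

Minimal examples with more than one ergodic measure go back to Veech \cite{V1}, Sataev \cite{S} and Keane \cite{Ke}. Veech \cite{V2} found another proof of Katok's bound, and Fickenscher \cite{F} showed that it is attained in every Rauzy class.

Chaika and Masur \cite{CM} built an exchange of six intervals with a generic measure that is not ergodic, and asked how many generic measures there can be. Cyr and Kra \cite{CK} obtained the bound $d-2$ from a theorem on subshifts of linear complexity. They left open whether it is sharp for $d\geq5$, and the estimate above shows that it never is. Damron and Fickenscher \cite{DF} proved the bound $d/2$ for ergodic measures combinatorially, and asked whether their method could give the same bound for generic measures. Masur's bound \cite{M} comes from the thick-thin decomposition along a Teichm\"uller geodesic.

\subsection{Outline}

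Fix a large length $L$. We thicken a piece of each generic orbit, of length comparable to $L$, by the horizontal segments that can follow it for a comparable time. Different measures give disjoint sets (Proposition~\ref{prop:disjoint}). This is a variant of Masur's rectangle argument \cite[Proposition 5.2]{M} and of the word argument of \cite{CK}. Each set contains either a handle or the core of a cylinder that takes a long time to cross (Proposition~\ref{prop:curve}). Counting disjoint curves then gives $g+s-1$, as in Smillie's bound for the number of parallel cylinders (see \cite{N}).

The new step is to follow these curves as $L$ grows. With $g+1$ measures the curves separate $X$, and they cut out a subsurface that contains as many generic points as it has handles. We call it a trap. Eventually an orbit leaves one of the boundary cylinders and enters the trap. For a $2$-sided point this happens on whichever side of the cylinder the trap lies. The trap then holds one curve too many, and so contains a smaller trap (Proposition~\ref{prop:trap}). This cannot continue forever.

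The examples come from an infinite product of Dehn twists, in which forward orbits are handed from one cylinder to another with nearly the same statistics. The twists are those of Penner's construction \cite{P}, and we realize them on quadrilaterals as in the staircase moves of Delecroix and Ulcigrai \cite{DU}. We also use the slow averaging idea of \cite{CM}. Section~\ref{sec:twists} is needed only for the examples.

\subsection{Notation}

We take the flow to be vertical. In Sections~\ref{sec:ties} and \ref{sec:props} it is assumed minimal, so it has no closed orbits. We fix the constants
$$D=8g,\qquad E=3D+3,\qquad C=2gE.$$

\section{Cylinders, Ties, Generic Orbits}\label{sec:ties}

\subsection{Closed geodesics, cylinders}

By a \emph{closed geodesic} we mean one that avoids the zeroes, traversed once. It is simple, and it is nontrivial in homology because its holonomy is nonzero. It lies in a maximal open cylinder of parallel closed geodesics, called core curves, and there is a zero on each boundary component of this cylinder. We use three standard facts.

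\begin{enumerate}
\item[(F1)] A straight segment crosses a closed geodesic always in the same direction. Hence two closed geodesics with algebraic intersection number zero are disjoint or equal, and so are their cylinders.
\item[(F2)] By Gauss--Bonnet, the zeroes in a subsurface $Y$ bounded by closed geodesics have total order $-\chi(Y)$. If $Y$ is an annulus, it is a flat cylinder.
\item[(F3)] If $m$ disjoint simple closed curves cut a connected surface of genus $h$ into $n$ pieces of genera $h_1,\dots,h_n$, then $h=\sum h_i+m-n+1$.
\end{enumerate}

\subsection{Ties}

Let $X_L$ be the open set of points whose orbit avoids the zeroes for $|t|\le L$. Its complement $K_L$ consists of initial segments of the $2(2g-2+s)$ vertical separatrices, so $K_L$ has total length less than $DL$.

\begin{defin}
An \emph{$L$-tie} is a connected component of the intersection of a horizontal leaf with $X_L$, in the topology of the leaf. An \emph{$L$-loop} is a non-horizontal closed geodesic whose vertical holonomy is at most $L$ in absolute value, and which can be flowed for all $|t|<2L$ without meeting a zero.
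\end{defin}

The $L$-ties partition $X_L$. If $L'\le L$, each $L$-tie lies in an $L'$-tie.

\begin{lem}\label{lem:ties}
The supremum of the lengths of the $L$-ties tends to $0$ as $L\to\infty$. For large $L$, every vertical segment of length $DL$ in $X_L$ contains two distinct points of one $L$-tie.
\end{lem}

\begin{proof}
If every vertical separatrix were a saddle connection, $X$ would be a union of vertical cylinders. So some separatrix is infinite, hence dense. By compactness, for each $\epsilon>0$ a finite piece of it crosses every horizontal segment of length $\epsilon$. This proves the first statement.

Suppose a vertical segment $\sigma\subset X_L$ meets each $L$-tie at most once. Send each point of $\sigma$ to the right endpoint of its tie, which lies in $K_L$. Only finitely many ties end at a zero or at a free end of $K_L$. Off the corresponding points of $\sigma$, the map is injective and locally isometric. So $\sigma$ is no longer than $K_L$.
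\end{proof}

\begin{lem}\label{lem:loops}
\begin{enumerate}
\item If $x$ lies on an $L$-loop $\gamma$, then $\gamma$ is contained in the union of the $(L/2)$-ties through the points $\phi^tx$, $0\le t\le L$.
\item Two disjoint homotopic $L$-loops meet a common $L$-tie.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lift the cylinder of $\gamma$ to a strip in the plane. For $0\le t\le L$, join $\phi^tx$ horizontally to the lift of $\gamma$. Each point of this segment is at vertical distance at most $t$ from the lift, so it lies in $X_{L/2}$. As $t$ varies, the endpoints cover $\gamma$, since its vertical holonomy is at most $L$.

(2) By (F2) the loops bound a flat cylinder. Every point of it lies on a vertical segment from one loop to the other, and therefore lies in $X_L$. Take a horizontal segment across this cylinder.
\end{proof}

\subsection{Neighborhoods of generic orbits}

Suppose we are given finitely many distinct measures $\mu_i$, with generic points $p_i$ and orbits $O_i(t)=\phi^tp_i$. Each index is declared to be $2$-sided or forward, and $p_i$ is generic in that sense.

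\begin{defin}
$U_i(L)$ is the union of the $(L/D)$-ties through the points $O_i(t)$, where $|t|<CL$ if $i$ is $2$-sided, and $L<t<CL$ if $i$ is forward.
\end{defin}

Each $U_i(L)$ is connected.

\section{Twists and Limits of Words}\label{sec:twists}

Let $S$ be a connected square-tiled translation surface. Form a directed graph whose vertices are the squares, with an edge from each square to its right neighbor and an edge to its upper neighbor. The rows and columns of $S$ give directed cycles, which we call \emph{curves}. Each edge is on one curve, and each square is on two. For a square $q$ on a curve $\gamma$, let $\gamma_q$ be the word in the edges obtained by going once around $\gamma$ from $q$.

The \emph{twist} $\tau_\gamma$ is the following substitution. For each square $q$ of $\gamma$, the edge $e$ that leaves $q$ and is not in $\gamma$ is replaced by $\gamma_qe$. All other edges are fixed. After twists $\tau_1,\dots,\tau_k$, put $\sigma_k=\tau_1\circ\dots\circ\tau_k$, and call $\sigma_k(\pi)$ the \emph{current word} of a path $\pi$. A further twist in $\gamma$ then has this effect:
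\begin{equation}\label{eq:rule}
\text{the current word of $\gamma_q$ is put in front of the current word of $e$,}
\end{equation}
for each $q$ and $e$ as above.

For a word $w$, let $|w|$ be its length and $\fr(w)$ its vector of letter frequencies. We use the $\ell^1$ norm on these vectors. An infinite word \emph{has frequency} $v$ if $\fr(w)\to v$ along its prefixes $w$. A finite word is \emph{admissible} if it is a subword of some $\sigma_k(e)$, and an infinite word is admissible if its prefixes are.

\begin{prop}\label{prop:realize}
Fix an infinite sequence of twists in which every curve occurs infinitely often. Suppose that $m\ge2$ admissible infinite words have distinct frequencies. Then there is a translation surface, with the same genus and number of zeroes as $S$, whose vertical flow is minimal and has at least $m$ forward generic measures.
\end{prop}

\begin{proof}
Consider the cone of nonnegative weights $\lambda$ on the edges for which the incoming and outgoing weights agree at every square. For positive $\lambda$, replace each square by a convex quadrilateral with vertices at heights $0,1,2,1$, the lower left corner of the square becoming the lowest vertex. Give each side a width equal to the weight of the edge that crosses it. The balance condition says that the quadrilateral closes up.

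Glue the quadrilaterals as in $S$ to get a translation surface $S(\lambda)$. In both surfaces the angle at a vertex is $2\pi$ times the number of lower left corners at that vertex. So the genus and zeroes are unchanged. A vertical orbit that avoids the vertices takes time $1$ from one horizontal diagonal to the next, and it crosses one side on the way. The corresponding sequence of edges is its \emph{itinerary}.

Let $M_\gamma\lambda$ be obtained from $\lambda$ by adding $\kappa$ to each edge of $\gamma$, where $\kappa$ is the total weight of the edges that leave squares of $\gamma$ and are not in $\gamma$. We claim that the bi-infinite itineraries of $S(M_\gamma\lambda)$ are the images under $\tau_\gamma$ of those of $S(\lambda)$. The two surfaces differ only in the ring of quadrilaterals along $\gamma$. Unroll this ring in the plane. By symmetry we may assume that $\gamma$ is a row. Let $u_i$ and $u'_i$ be the horizontal coordinates of the lower left and upper left corners of its $i$th square. Both sequences increase, by $\kappa$ for each circuit of $\gamma$. The vertical line with coordinate $u$ enters the ring at the square $i$ with $u_i<u<u_{i+1}$, and it leaves at the square $j$ with $u'_j<u<u'_{j+1}$. Passing to $M_\gamma\lambda$ subtracts $\kappa$ from every $u'_j$. So the line makes one more circuit and then leaves at the same point as before. This proves the claim.

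Let $M_k$ be the invertible linear map corresponding to $\tau_k$. The images of the cone under $M_1\cdots M_k$ are closed and nested. Hence there are nonzero weights $\lambda_k$ with $\lambda_{k-1}=M_k\lambda_k$. Since $S$ is connected and every curve is twisted infinitely often, for each $j$ there is $k$ such that each word $\tau_{j+1}\circ\dots\circ\tau_k(e)$ contains every edge. As $M_k$ is the incidence matrix of $\tau_k$, all the $\lambda_j$ are positive.

Put $X=S(\lambda_0)$. For every $k$, each bi-infinite itinerary in $X$ is a concatenation of words $\sigma_k(e)$. So the finite itineraries are exactly the admissible words, and each of them occurs in all sufficiently long admissible words. There cannot be arbitrarily long admissible words of bounded period. Otherwise all admissible words would be subwords of one periodic word, contrary to $m\ge2$. In particular $X$ has no closed vertical orbit.

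The points of a diagonal with a given finite itinerary form an interval. An interval of length $\epsilon$ overlaps one of its first $O(1/\epsilon)$ images under $\phi^1$, which makes its itinerary periodic with period $O(1/\epsilon)$. So the intervals become uniformly short as the itineraries become long. Every infinite half-orbit visits all of them, and the flow is minimal.

Let $\mathbf w$ be an admissible word with frequency $v$. The closed intervals of its prefixes shrink to a point, and $\mathbf w$ is the limit of itineraries from one side of that point. The limiting orbit meets vertices only finitely often, because $\mathbf w$ is not eventually periodic. So a tail of $\mathbf w$ is the itinerary of a forward orbit. Any weak limit of the averages along this orbit gives no mass to the vertices, since the height modulo $1$ equidistributes. It is an invariant measure, and its transverse measure gives the sides the masses recorded by $v$. For a minimal flow, such a measure is determined by the cohomology class of its transverse measure \cite{Ka,V2}, and hence by $v$. So the orbit is forward generic, and distinct frequencies give distinct measures.
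\end{proof}

To check frequencies, fix a probability vector $v$. Let $\Delta(w)$ be the maximum of $|u|\,\|\fr(u)-v\|$ over the prefixes $u$ of $w$. Then
\begin{equation}\label{eq:delta}
\begin{gathered}
\Delta(w)\le2|w|,\qquad \Delta(ww')\le\Delta(w)+\Delta(w'),\\
\Delta(w^n)\le (n-1)|w|\,\|\fr(w)-v\|+\Delta(w).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:freq}
Let $\mathbf w=w_0u_1^{n_1}w_1u_2^{n_2}w_2\cdots$ with $n_k\ge1$, and let $\ell_k$ be the length of the part before $u_k^{n_k}$. If
$$\fr(u_k)\to v,\qquad \Delta(u_k)=o(\ell_k),\qquad |w_k|=o(n_k|u_k|),$$
then $\mathbf w$ has frequency $v$.
\end{lem}

\begin{proof}
We have $\fr(u_k^{n_k}w_k)\to v$, so the frequencies converge along the prefixes of length $\ell_k$. Any other prefix adds to one of these a prefix of $u_k^{n_k}$, or all of $u_k^{n_k}$ and a prefix of $w_k$. By \eqref{eq:delta}, the added error is negligible compared with the total length.
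\end{proof}

\section{Main Propositions}\label{sec:props}

We return to the setting of Section~\ref{sec:ties}.

\begin{prop}\label{prop:disjoint}
For all large $L$, the sets $U_i(L)$ are pairwise disjoint, and $L$-loops that lie in different $U_i(L)$ are not homotopic.
\end{prop}

\begin{proof}
Given $i\ne j$, choose a continuous $f$ with $\int f\,d\mu_i\ne\int f\,d\mu_j$, and put $r=L/D$. By genericity,
$$\int_0^Tf(O_i(t))\,dt=T\int f\,d\mu_i+o(L)$$
uniformly for $0\le T\le (C+1)L$, and also for $-(C+1)L\le T\le0$ if $i$ is $2$-sided. So the average of $f\circ O_i$ over $[t-r,t+r]$ tends to $\int f\,d\mu_i$, uniformly over the times $t$ that define $U_i(L)$. The same holds for $j$.

If $U_i(L)$ meets $U_j(L)$, then for two such times the points $O_i(t)$ and $O_j(t')$ lie on one $r$-tie. By Lemma~\ref{lem:ties}, the distance from $O_i(t+u)$ to $O_j(t'+u)$ is $o(1)$ for $|u|\le r$. The two averages then differ by $o(1)$, which is impossible for large $L$. The last assertion follows from Lemma~\ref{lem:loops}(2), since each $U_i(L)$ is a union of whole $r$-ties.
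\end{proof}

\begin{prop}\label{prop:curve}
Let $L$ be large, and let $\sigma\subset X_{3L}$ be a vertical segment of length $3DL$. There is a simple closed curve $\xi$ meeting $\sigma$, of one of the following types.
\begin{enumerate}
\item[(I)] $\xi$ is an $L$-loop.
\item[(II)] $\xi$ has nonzero algebraic intersection with a closed curve $\eta$, and each of $\xi$ and $\eta$ consists of a subsegment of $\sigma$ and a segment of an $(L/D)$-tie.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ties} there are points $x$ and $y=\phi^\ell x$ of $\sigma$, with $\ell>0$, joined by a segment $J$ of a $3L$-tie. Replacing $y$ by the first return of $x$ to $J$, we may assume that the vertical arc $[x,y]$ meets $J$ only at its ends.

Suppose $\ell\le L$. In the immersed rectangle $\bigcup_{0\le t\le \ell}\phi^tJ$, the diagonal from $y$ to $\phi^\ell x=y$ traces a closed geodesic. It can be flowed for $|t|\le2L$, so it is an $L$-loop.

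Suppose $\ell>L$, and let $\xi=[x,y]\cup J$. By Lemma~\ref{lem:ties} at scale $L/D$, two distinct points $x',y'$ in the interior of $[x,y]$ are joined by a segment $J'$ of an $(L/D)$-tie. After flowing $J'$ slightly, we may assume that it misses $J$. Let $\eta=[x',y']\cup J'$, and translate $\eta$ a little to the right. Its vertical part now misses $\xi$. Its horizontal part misses $J$, crosses $[x,y]$ always with the same sign, and does so at least once, at the old right endpoint of $J'$. So the intersection number is nonzero.
\end{proof}

We call $\eta$ the \emph{companion} of $\xi$. Suppose a surface containing $\xi\cup\eta$ is cut along $\xi$ and along other curves that miss $\xi\cup\eta$. Then the same piece lies on both sides of $\xi$, since otherwise the crossings of $\eta$ with $\xi$ would alternate in sign. Curves of either type are nontrivial in homology, so cutting along them never produces a disc.

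For the rest of this section, assume that the indices are $0,1,\dots,g$, that $0$ is forward, and that the others are $2$-sided. Fix $L_0$ so that the two propositions above hold for all $L\geq L_0$. For a subsurface $Y$, put $k(Y)=\chi(Y)-\chi(X)$.

\begin{defin}
A \emph{trap} of scale $L\ge L_0$ is a compact connected subsurface $Y\subset X$, with nonempty boundary and $k(Y)\ge1$, that has the following properties.
\begin{enumerate}
\item[(T1)] The components of $\partial Y$ are $L$-loops $\gamma_j$, labeled by distinct indices $j$. Each $\gamma_j$ contains a point $O_j(t_j)$ with $|t_j|\le k(Y)EL$.
\item[(T2)] If $0$ is a label, then $t_0\ge2L$ and $O_0$ enters $Y$ at time $t_0$.
\item[(T3)] If $Y$ has genus $h$, then at least $h$ indices $i\neq0$ that are not labels satisfy $p_i\in\Int Y$.
\end{enumerate}
\end{defin}

A trap is not a disc, so $k(Y)\le 2g-2$. By Lemma~\ref{lem:loops}(1) and the choice of $C$,
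\begin{equation}\label{eq:inU}
\text{an $L$-loop through $O_j(t)$ lies in $U_j(L)$ if $|t|\le(2g-1)EL$,}
\end{equation}
provided that $t\ge2L$ when $j=0$. In particular $\gamma_j\subset U_j(L)$.

\begin{prop}\label{prop:trap}
If $Y$ is either $X$ or a trap, then there is a trap $Y'$ with $k(Y')>k(Y)$.
\end{prop}

\begin{proof}
\emph{Step 1: raising the scale.} Suppose $Y$ is a trap of scale $L$. For each label $j$, flow $\gamma_j$ in the direction, forward or backward, that points into $Y$. Let $d_j$ be the time at which it first meets a zero. Then $2L\le d_j<\infty$. Put
$$L'=\tfrac14\big(2L+\min_jd_j\big)\ge L.$$
By Proposition~\ref{prop:disjoint} and (F1), the cylinders of the $\gamma_j$ are disjoint. So flowing each $\gamma_j$ inward for time $2(L'-L)$ sweeps out disjoint collars in $Y$. Remove these collars.

The new boundary curves flow outward for all times less than $2L'$. They flow inward for all times less than $d_j-2(L'-L)\ge 2L'$. So they are $L'$-loops. Each $t_j$ changes by $2(L'-L)$, and $t_0$ increases by this amount. Hence (T1) and (T2) hold at scale $L'$, and the new $\gamma_j$ lies in $U_j(L')$. If a point $p_i$ from (T3) were in a closed collar, then $O_i$ would meet a new $\gamma_j$ at a time of absolute value at most $2L'$. This contradicts Proposition~\ref{prop:disjoint}, so (T3) still holds.

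The topology of $Y$ has not changed. After renaming, we may therefore assume that $d_j=2L$ for some label $j$, which we now fix.

\emph{Step 2: finding $h+1$ curves in $Y$.} Let $h$ be the genus of $Y$. If $Y$ is a trap, choose the sign so that
$$\rho(t)=O_j(t_j\pm t),\qquad 0<t\le EL,$$
starts into $Y$. If $j=0$ the sign is $+$, by (T2). So in all cases $\rho\subset U_j(L)$. The set $U_j(L)$ meets $\partial Y$ only in $\gamma_j$, and by (F1) $\rho$ cannot cross $\gamma_j$ outward. Hence $\rho\subset\Int Y$. If $Y=X$, we instead take $L=L_0$, $j=0$, and $\rho(t)=O_0(t)$ for $L<t\le EL$.

Apply Proposition~\ref{prop:curve} to $\rho([3L,EL])$ to get a curve $\xi_j$. This curve, and its companion if it has one, lie in $U_j(L)$; for type (I) this is \eqref{eq:inU}. They are made of straight segments with both ends on $\rho$. If such a segment left $\Int Y$, it would have to cross $\gamma_j$ in both directions, against (F1). So they lie in $\Int Y$.

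Now choose $h$ indices $i$ as in (T3), or take $i=1,\dots,g$ if $Y=X$. Each $U_i(L)$ is connected, contains $p_i$ and misses $\partial Y$, so it lies in $\Int Y$. Applying Proposition~\ref{prop:curve} to $O_i([3L,EL])$ gives a curve $\xi_i$ that lies, with any companion, in $U_i(L)$.

\emph{Step 3: cutting.} Cut $Y$ along these $h+1$ disjoint curves into $n$ pieces. By (F3) the genera of the pieces add up to $n-2$. So at least two pieces have genus zero.

Let $P_0$ be the piece in which $\rho$ starts. The path $\rho$ stays in $P_0$ until it first meets $\xi_j$, so $P_0$ is adjacent to $\xi_j$. If $Y$ is a trap, then $\gamma_j\subset\partial P_0$. Choose a piece $P\ne P_0$ of genus zero, and let $Y'$ be its closure in $X$. Thus $Y'$ is $P$ reglued along those curves that have $P$ on both sides, and the genus of $Y'$ is the number of such curves.

\emph{Step 4: $P_0$ is not an annulus.} Suppose it is. Since $n\ge2$, its boundary consists of two different curves, not both in $\partial Y$. Neither is of type (II), since such a curve has the same piece on both sides. So they are homotopic $L$-loops. By Proposition~\ref{prop:disjoint} they have the same index. Hence $Y$ is a trap and the curves are $\gamma_j$ and $\xi_j$.

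By (F2), $P_0$ is a flat cylinder. Since $d_j=2L$, the path $\rho$ crosses $P_0$ and leaves through $\xi_j$ before time $2L$. But $\rho$ also meets $\xi_j$ at a time at least $3L$, and by (F1) it again arrives from $P_0$. It must then have entered $P_0$ a second time through $\gamma_j$. This contradicts $\rho\subset\Int Y$.

No piece is a disc, so all pieces have $\chi\le 0$, and $\chi(P_0)<0$. Therefore $\chi(Y')=\chi(P)>\chi(Y)$, that is, $k(Y')\ge k(Y)+1$.

\emph{Step 5: $Y'$ is a trap of scale $L$.} Each component of $\partial Y'$ is either a component of $\partial Y$ other than $\gamma_j$, or one of the new curves, necessarily of type (I). Their indices are distinct. Each meets its orbit at a time of absolute value at most $(k(Y)+1)EL$. This gives (T1).

If $0$ labels an old boundary curve, then (T2) is inherited from $Y$. If it labels a new one, then $j=0$ and the curve is $\xi_j$. In that case $O_0$ crosses it from $P_0$ into $P$ at a time at least $3L$, which gives (T2).

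Finally, let $\xi_i$ have $P$ on both sides. Then $i\ne j$, because $\xi_j$ is adjacent to $P_0$. So $i\ne0$, and $i$ is not a label of $Y'$. The connected set $U_i(L)$ contains $\xi_i$ and misses $\partial Y'$. Hence $p_i\in\Int Y'$, which gives (T3).
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $2$-sided generic measure is forward generic. So if either assertion fails, there are distinct measures $\mu_0,\dots,\mu_g$, with $\mu_0$ forward generic and the others $2$-sided generic. Starting from $X$, Proposition~\ref{prop:trap} then gives traps with arbitrarily large $k(Y)$. But every trap has $k(Y)\le2g-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Let $\mu_1,\dots,\mu_m$ be distinct forward generic measures, and declare all indices forward. For each large $L$, apply Proposition~\ref{prop:curve} to $O_i([3L,EL])$ to get a curve $\xi_i(L)$. By Lemma~\ref{lem:loops}(1), both $\xi_i(L)$ and $\xi_i(2L)$ lie in $U_i(L)$, as do any companions.

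Cut $X$ along the disjoint curves $\xi_i(L)$ into $n$ pieces. The closure of a piece is either $X$ or a subsurface bounded by pairwise non-homotopic $L$-loops. So it has negative Euler characteristic, and by (F2) it contains a zero. By (F3),
$$m\le g+n-1\le g+s-1.$$
This proves the theorem if $s=1$.

Suppose that $s\ge2$ and $m=g+s-1$. Then for every large $L$ there are $s$ pieces, each with exactly one zero. Fix a zero $z$, and let $Y(L)$ be the closure of its piece. Let $\gamma=\xi_i(L)$ be a component of $\partial Y(L)$, and let $A$ be its cylinder. We claim that some component of $\partial Y(2L)$ is also a core curve of $A$.

First, every $\xi_j(2L)$ has algebraic intersection zero with $\gamma$. For $j\ne i$ the curves are disjoint. For $j=i$, the curve $\xi_i(2L)$ misses all other components of the null-homologous cycle $\partial Y(L)$.

Next, take a saddle connection crossing $A$. By (F1) the other components of $\partial Y(L)$ miss $A$. So the saddle connection crosses $\partial Y(L)$ exactly once, and exactly one of its ends is $z$. It must therefore also meet $\partial Y(2L)$, at a point of $A$. By (F1), the component it meets is a core curve of $A$. This proves the claim.

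By induction, $A$ has a core curve that is a $2^kL$-loop for every $k$. This is impossible, because the flow carries any core curve to a zero within the fixed time it takes to cross $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $N=s-1\geq2$. We construct a square-tiled surface, a sequence of twists, and $g+N-1$ admissible words with distinct frequencies.

\emph{Step 1: the surface.} Start with a rectangle of squares with $5$ rows and $g-5\ge3(N-1)+2$ columns. Name the rows, from bottom to top,
$$y_0,\ y_1,\ b_0,\ c_0,\ a_0.$$
Name the first two columns $z_0,z_1$. Name the last $3(N-1)$ columns, from left to right,
$$b_1,c_1,a_1,\ \dots,\ b_{N-1},c_{N-1},a_{N-1}.$$
The $g$ rows and columns of the rectangle are the \emph{indices}, and the triple $b_j,c_j,a_j$ is \emph{block} $j$.

Attach a column $x_0$ of three squares at the right end of block $0$. For $j\ge1$, attach a row $x_j$ of three squares on top of block $j$. Then lengthen each of the $g$ original rows and columns by one last square, at its right or top end. Each new piece is attached only along the side just described, so the result is a disc. Identify the two ends of every maximal row and column to get a surface $S$.

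The curves of $S$ are as follows. For each index $i$ there is the lengthened row or column $\beta_i$, and a one-edge curve $\alpha_i$ that crosses only $\beta_i$, in its last square. There are also the $N$ curves $x_j$, each crossing only $\beta_{b_j},\beta_{c_j},\beta_{a_j}$.

These $2g+N$ curves are dual to the identified pairs of sides, so they generate $H_1(S)$. The intersection form is nondegenerate on the span of the $\alpha_i$ and $\beta_i$. Each $x_j$ has the same intersection numbers as $\alpha_{a_j}+\alpha_{b_j}+\alpha_{c_j}$. So $S$ has genus $g$. By Euler's formula, the boundary of the disc gives $N+1=s$ vertices of $S$. The interior vertices are regular, so $S$ has at most $s$ zeroes.

From now on the name of a curve also denotes its current word. We read $\beta_i$ from its last square, and $x_j$ from its square on $\beta_{a_j}$. Write $\beta_{a_j}=\pi_je_j$, where $e_j$ is the edge leaving the square on $x_j$. By \eqref{eq:rule}, twisting $n$ times in $\alpha_i$ replaces $\beta_i$ by $\alpha_i^n\beta_i$. Twisting $m$ times in $\beta_i$ replaces $\alpha_i$ by $\beta_i^m\alpha_i$. The word of a curve changes only when a curve crossing it is twisted.

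Call the $g-N$ indices other than the $a_j$ \emph{steady}. Each will produce one infinite word. We also keep $2N-1$ finite words, called \emph{travelers}, that will grow to the right. Give the steady indices and the travelers pairwise distinct parameters $p\in[0,1]$ as follows:
$$p_{y_0}=0,\quad p_{y_1}=1,\quad p_{z_0}=\tfrac15,\quad p_{z_1}=\tfrac45,\quad p_{c_j}\in(\tfrac35,\tfrac45).$$
The remaining steady indices have parameters in $(\frac15,\frac25)$, and the travelers in $(\frac25,\frac35)$.

\emph{Step 2: the twists.} We work in rounds $k=1,2,\dots$. In round $k$ put $\epsilon=\epsilon_k=1/(k+1)$ and $\delta=\delta_k=4^{-k}/g$. There are three moves.

\smallskip
\emph{Mix $i,i'$ at $p$.} Here $i,i'$ are two steady rows or two steady columns, and $p=(1-\theta)p_i+\theta p_{i'}$ with $0<\theta<1$. Twist $n$ times in each of $\alpha_i$ and $\alpha_{i'}$, where $n\ge(|\beta_i|+|\beta_{i'}|)/\delta$. Then twist $m\ge2$ times in $\beta_i$ and $m'\ge2$ times in $\beta_{i'}$. We take $n$ large, and then $m,m'$ large with $m|\beta_i|:m'|\beta_{i'}|$ close to $(1-\theta):\theta$. In this way we arrange that $\fr(\alpha_i)$ and $\fr(\alpha_{i'})$ change by less than $\delta$, and that every curve crossing both $\beta_i$ and $\beta_{i'}$ gets a word with frequency vector within $\delta$ of
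$$(1-\theta)\fr(\alpha_i)+\theta\fr(\alpha_{i'}).$$
These words can be made as long as we wish.

\smallskip
\emph{Nudge $i$.} Here $i\ne y_0,y_1$ is steady. Let $(r,r')$ be $(y_0,y_1)$ if $i$ is a column, and $(z_0,z_1)$ if $i$ is a row. Mix $r,r'$ at $p_i$, making $|\beta_i|\ge|\alpha_i|/\delta$. Then twist
$$n=\left\lceil\frac{(1-\epsilon)|\beta_i|}{\epsilon|\alpha_i|}\right\rceil\ge\frac1\delta$$
times in $\alpha_i$, and twice in $\beta_i$. The new value of $\fr(\alpha_i)$ is
\begin{equation}\label{eq:nudge}
(1-\epsilon)\fr(\alpha_i)+\epsilon\big((1-\theta)\fr(\alpha_r)+\theta\fr(\alpha_{r'})\big)+O(\delta).
\end{equation}

\smallskip
\emph{Pass at block $j$.} Let $\Lambda$ be the total length of the current words of all edges. Choose $n\ge1+\Lambda/\delta$ and $n'\ge n\Lambda/\delta$. Twist $n$ times in $\alpha_{a_j}$, then $n'$ times in $x_j$, then once in $\beta_{a_j}$. In terms of the words before the move, $\alpha=\alpha_{a_j}$ becomes
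\begin{equation}\label{eq:pass}
\alpha'=\alpha^n\,\pi_j\,x_j^{n'}\,e_j\,\alpha .
\end{equation}

\smallskip
Each block $j$ has one traveler as its \emph{resident}, which is a suffix of $\alpha_{a_j}$. Every block but one also has a traveler as its \emph{guest}, which is a suffix of $\pi_j$. At the start of a round, the block without a guest is block $0$. Initially all travelers are single letters. Step 3 explains how a pass moves them.

A round consists of the following moves, for $j=1,\dots,N-1$ in turn.
\begin{enumerate}
\item[(a)] Mix $b_0,c_0$ at the parameter of the resident of block $j$.
\item[(b)] Pass at block $j$, sending its resident to block $0$.
\item[(c)] Nudge $b_j$ and $c_j$. Then mix $b_j,c_j$ at the parameter of the resident of block $0$.
\item[(d)] Pass at block $0$, sending its resident to block $j$.
\end{enumerate}
The round ends by nudging each steady index, other than $y_0$ and $y_1$, that it has not yet nudged. Every curve is twisted in every round, and a round contains at most $2g$ mixes.

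\emph{Step 3: the travelers.} Consider a pass at block $j$ that sends its resident to block $j'$. Exactly one of $j,j'$ is $0$, so $\beta_{a_j}$ and $\beta_{a_{j'}}$ cross in a square $q$ of the rectangle. Let $R$ and $G$ be the resident and the guest of block $j$.

Since $G$ is a suffix of $\pi_j$, the word
\begin{equation}\label{eq:guest}
G\,x_j^{n'}e_j\alpha
\end{equation}
is a suffix of \eqref{eq:pass}. We extend $G$ to this word and make it the resident of block $j$.

Let $e$ be the edge of $\pi_{j'}$ leaving $q$. By \eqref{eq:rule}, its new word ends with $\alpha^n$, followed by the old word of the part of $\pi_j$ before $q$, followed by the old word of $e$. The later edges of $\pi_{j'}$ are not affected by the pass. Since $R$ is a suffix of $\alpha$, the new word of the part of $\pi_{j'}$ from $q$ onward has a suffix
\begin{equation}\label{eq:resident}
R\,\alpha^{n-1}w,\qquad |w|\le\Lambda .
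\end{equation}
We extend $R$ to this word and make it the guest of block $j'$.

Residents remain suffixes, since $\alpha_{a_j}$ changes only in a pass at block $j$. We check that guests remain suffixes until they are used. If $j'\ge1$, then $e$ is the last edge of $\pi_{j'}$, because $a_0$ is the top row of the rectangle. By \eqref{eq:rule}, a suffix of the word of an edge stays a suffix forever. If $j'=0$, the guest waits only during (c). The only curves twisted in (c) that cross $\pi_0$ are $\beta_{b_j}$ and $\beta_{c_j}$, and they cross it before $q$.

We also note that none of the three curves crossing $x_{j'}$ is twisted between the mix that precedes the arrival of a guest and the pass that uses this guest. So the word $x_{j'}$ is constant during that time. Every traveler is extended infinitely often, alternately by \eqref{eq:guest} and \eqref{eq:resident}.

\emph{Step 4: frequencies.} The vectors $\fr(\alpha_{y_0})$ and $\fr(\alpha_{y_1})$ start at distance $2$. Each moves a total of at most $\sum_k2g\delta_k<1$. So they converge to distinct limits $v_0$ and $v_1$. Put $v_p=(1-p)v_0+pv_1$.

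We claim that $\fr(\alpha_i)\to v_{p_i}$ for every steady $i$. Let $\zeta_k$ be the distance from $\fr(\alpha_i)$ to $v_{p_i}$ at the start of round $k$. If the claim holds for the pair $r,r'$ used to nudge $i$, then \eqref{eq:nudge} gives
$$\zeta_{k+1}\le(1-\epsilon_k)\zeta_k+o(\epsilon_k).$$
Since $\sum\epsilon_k=\infty$, this forces $\zeta_k\to0$. The claim follows first for the columns, and then for $b_0$ and $c_0$.

Let $i$ be steady, and define $\Delta$ using $v=v_{p_i}$. Every move that changes $\alpha=\alpha_i$ replaces it by $\beta^m\alpha$, where $\beta=\alpha^nw$ and $m\ge2$. Along these moves $n\to\infty$ and $|w|=o(n|\alpha|)$. By \eqref{eq:delta} and the claim,
$$\Delta(\beta)=o(|\beta|),\qquad \Delta(\beta^m\alpha)=o(|\beta^m\alpha|).$$
The new word is obtained from $\alpha$ by appending $\alpha^{n-1}w$ and then $\beta^{m-1}\alpha$. So the words $\alpha_i$ are prefixes of an admissible infinite word, and by Lemma~\ref{lem:freq} it has frequency $v_{p_i}$.

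Now take a traveler with parameter $p$, and define $\Delta$ using $v=v_p$. Its limit is admissible, because residents are suffixes of words of edges. We verify the hypotheses of Lemma~\ref{lem:freq} for the two kinds of extension, ignoring the first round.

In \eqref{eq:guest}, the word $x_j$ was produced by a mix at $p$, so $\fr(x_j)\to v_p$ by the claim. In the pass that brought the traveler to block $j$, we had $|x_j|\le\Lambda$, while the traveler acquired length at least $\Lambda/\delta$. So $\Delta(x_j)\le2|x_j|=o(|G|)$. Also $|e_j\alpha|=o(n')$.

After this extension, $x_j^{n'}$ fills all but a fraction $O(\delta)$ of the word $\alpha'$ in \eqref{eq:pass}, and $n'\to\infty$. So $\fr(\alpha')\to v_p$ and $\Delta(\alpha')=o(|\alpha'|)$, and eventually the traveler has length at least $|\alpha'|/2$. Its next extension is \eqref{eq:resident}, with $\alpha'$ in the role of $\alpha$, and there $|w|=o(n-1)$. By Lemma~\ref{lem:freq}, the limit of the traveler has frequency $v_p$.

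\emph{Step 5: conclusion.} We have found $(g-N)+(2N-1)=g+s-2$ admissible words with distinct frequencies. Proposition~\ref{prop:realize} gives a minimal flow in genus $g$, with at most $s$ zeroes and at least $g+s-2>g$ forward generic measures. By Theorem~\ref{thm:forward} there are exactly $s$ zeroes and exactly $g+s-2$ such measures. By Theorem~\ref{thm:main}, at most $g-1$ of them are $2$-sided generic.
\end{proof}

\end{document}
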